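# A short proof of the Insko–Yong theorems on the Peterson variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Insko and Yong proved that certain explicit local equations of the type A Peterson variety generate a radical ideal, and they used these equations to find its singular locus. We deduce both theorems from one observation: at every flag, the linear relations among the rows of the Jacobian are the operators that commute with the nilpotent matrix and lower the flag by two steps. The proof uses only linear algebra and three textbook facts. It also gives the dimension of every tangent space.

## 1. Introduction

### 1.1 The theorem

Let $n\ge 2$ and $V=\mathbb C^n$, and put $E_i=\langle e_1,\dots,e_i\rangle$. Define $N$ by $Ne_1=0$ and $Ne_i=e_{i-1}$ for $i>1$. Let $B\subset GL_n$ be the upper triangular group and $U_-$ the lower unitriangular group. We identify $gB$ with the flag $F_i=gE_i$, and set $E_i=F_i=0$ for $i\le 0$. The *Peterson variety* is the reduced subscheme
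$$\mathrm{Pet}=\{F\in GL_n/B:\ NF_i\subseteq F_{i+1}\ \text{ for } 0<i<n\}.$$

**Cells.** Let $D=\{d_1<\dots<d_{k-1}\}\subseteq\{1,\dots,n-1\}$, and put $d_0=0$ and $d_k=n$. Then $D$ cuts $\{1,\dots,n\}$ into consecutive blocks of sizes $n_j=d_j-d_{j-1}$. Let $w_D$ be the permutation that reverses each block.

Let $U_D$ be the group of block diagonal matrices with blocks $u_j(N_j)$. Here $N_j$ is the nilpotent Jordan block of size $n_j$, and $u_j$ is a polynomial of degree less than $n_j$ with $u_j(0)=1$. Put $J_D=U_Dw_DB/B$. In [IY] these objects are called $w_P$, $U_P$ and $\mathcal J_{w_P,\mathrm{Pet}_n}$.

**Equations.** Fix $w=w_D$. Let $Z=(z_{ij})$ be the generic matrix in $wU_-\cong\mathbb C^{\binom n2}$, so that $z_{w(j),j}=1$ and $z_{w(i),j}=0$ for $i<j$. Write $Z_j$ for its columns and $\mathbb C[\mathbf z]$ for the polynomial ring in its free entries.

For $1\le j\le n-2$, a unitriangular linear system determines unique $\alpha_{j,\ell}\in\mathbb C[\mathbf z]$ such that the vector
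$$\alpha_{j,1}Z_1+\dots+\alpha_{j,j+1}Z_{j+1}-NZ_j$$
vanishes in rows $w(1),\dots,w(j+1)$. Call its remaining entries $g_{w(i),j}$, where $i\ge j+2$. Let $I_w$ be the ideal generated by these $\binom{n-1}2$ polynomials.

**Theorem** (Insko–Yong [IY, Theorems 1.6 and 1.4]).

**(A)** *The scheme $\operatorname{Spec}\mathbb C[\mathbf z]/I_w$ is reduced, and it is isomorphic to the open neighbourhood $\mathrm{Pet}\cap wU_-B/B$ of $wB$. It is a complete intersection of dimension $n-1$.*

**(B)** *The singular locus of $\mathrm{Pet}$ is the disjoint union of those $J_D$ for which the following equivalent conditions hold:*

1. *$w_DB$ is a singular point of $\mathrm{Pet}$;*
2. *$w_D$ is none of $[n,n-1,\dots,1]$, $[1,n,n-1,\dots,2]$ and $[n-1,\dots,1,n]$;*
3. *$w_D$ contains the pattern $123$ or the pattern $2143$.*

### 1.2 Previous proofs

For (A), Insko and Yong use the irreducibility and dimension of $\mathrm{Pet}$ [Ko]. They then put the Jacobian in echelon form at a suitable point, whose existence they deduce from a dimension formula of Sommers and Tymoczko [ST].

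Abe, DeDieu, Galetto and Harada [ADGH] extended (A) to regular nilpotent Hessenberg varieties with indecomposable Hessenberg space. Abe, Fujita and Zeng [AFZ] extended it further to all regular elements and all Lie types. These proofs take irreducibility and dimension from earlier work, such as [AT] and [Pr]. They obtain generic reducedness by successively eliminating variables in one chart.

For (B), Insko and Yong track constant and linear terms through a recursion for the $\alpha_{j,\ell}$. This takes four further Jacobian computations at permutation flags. They reach the other smooth points by a torus contraction. They reach the other singular points by repeating the computation in translated coordinates, with the details left to the reader.

Abe and Insko [AI] characterized the singular permutation flags of regular nilpotent Hessenberg varieties. Insko, Precup and Woo [IPW] extended (B) to all Lie types, using local equations, root posets and case analysis.

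### 1.3 What is new

The theorem is due to Insko and Yong, and our contribution is the proof. For $F\in\mathrm{Pet}$ put
$$K(F)=\{p\in\operatorname{End}V:\ pN=Np\ \text{ and }\ pF_i\subseteq F_{i-2}\ \text{ for } 1\le i\le n\}.$$
One trace identity shows that the Jacobian has corank $\dim K(F)$ at every point $F$. A look at kernels and images then decides when $K(F)=0$.

These two steps replace all five Jacobian computations of [IY] and prove (A) and (B) together. We need no elimination of variables, torus action, reduction to permutation flags, or earlier result about Peterson or Hessenberg varieties. The claim of simplicity concerns the theorem above; the later papers just cited prove more general statements.

Section 2 contains the whole proof. Section 3 deduces the normality criterion and the localization formula of [IY]. Section 4 computes the dimension of every tangent space, which appears to be new, and shows that the $h$-polynomial is not constant on cells. This answers the $h$-polynomial part of [IY, Question 6.1].

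Several ingredients are borrowed.

- The passage from generic reducedness to reducedness is as in [IY].
- The entries of $Z^{-1}NZ$ are the equations used in [ADGH].
- The cells are well known [Ty]. Comparing their dimensions with Krull's bound is a known device; see [GMS, Appendix A], which follows [AT] and [Pr].
- Studying the differential $Y\mapsto[A,Y]$, or its dual, is a familiar way to prove that a Hessenberg variety is smooth; compare [DPS] and [GKM].
- At a permutation flag $F$, the criterion of [AI] can be read as saying that $K(F)$ contains a nonzero power of $N$.

### 1.4 Facts used

Let $X\subseteq\mathbb C^M$ be the scheme defined by $c$ polynomials. We use three facts from [Ei].

- **Krull's bound** (Theorem 10.2). Every irreducible component of $X$ has dimension at least $M-c$.
- **Jacobian criterion** (§16.6). The tangent space of $X$ at a point is the common kernel of the $c$ differentials. If these are independent, then $X$ is smooth of dimension $M-c$ there.
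- **Unmixedness** (Corollary 18.14). If $\dim X=M-c$, then $X$ has no embedded components. In that case $X$ is reduced as soon as each irreducible component contains a smooth point of $X$.

## 2. The proof

### 2.1 Breaks

Let $F\in\mathrm{Pet}$. Call $i\in\{1,\dots,n-1\}$ a *break* of $F$ if $NF_i\subseteq F_i$, and let $D(F)$ be the set of breaks. An $N$-stable subspace of dimension $i$ is killed by $N^i$, so it equals $\ker N^i=E_i$. Thus $i$ is a break exactly when $F_i=E_i$.

If $i$ is not a break, then $F_i\subsetneq F_i+NF_i\subseteq F_{i+1}$ and $F_{i-1}\subseteq F_i\cap N^{-1}(F_i)\subsetneq F_i$. Hence
$$F_{i+1}=F_i+NF_i\qquad\text{and}\qquad F_{i-1}=F_i\cap N^{-1}(F_i).\tag{1}$$

**Lemma 1.** *We have $J_D=\{F\in\mathrm{Pet}:D(F)=D\}$, and this set has dimension $n-1-|D|$.*

*Proof.* First let $D=\emptyset$. By (1), a flag without breaks has the form $F_i=\langle v,Nv,\dots,N^{i-1}v\rangle$, and $v\notin E_{n-1}$ because $F_n=V$. Conversely, every $v\notin E_{n-1}$ gives such a flag. Scale $v$ so that $v=u(N)e_n$ with $u(0)=1$ and $\deg u<n$. Then $F=u(N)w_\emptyset B$, and $F$ determines $u$.

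In general, a flag lies in $\mathrm{Pet}$ and has break set $D$ exactly when it contains every $E_{d_j}$ and induces a Peterson flag without breaks on each $E_{d_j}/E_{d_{j-1}}$. Now apply the first case to these quotients, on which $N$ acts as $N_j$. The dimension is $\sum_j(n_j-1)=n-1-|D|$. ∎

### 2.2 The Jacobian

Put $A=Z^{-1}NZ$. Its entries are polynomials, since $\det Z=\pm1$. We have $NZ_j=\sum_\ell A_{\ell j}Z_\ell$, and the columns $Z_\ell$ with $\ell\ge j+2$ vanish in rows $w(1),\dots,w(j+1)$. So $\alpha_{j,\ell}=A_{\ell j}$ for $\ell\le j+1$, and
$$-g_{w(i),j}=A_{ij}+\sum_{j+2\le \ell<i}z_{w(i),\ell}\,A_{\ell j}\qquad(i\ge j+2).$$
This change of generators is unitriangular, so
$$I_w=(A_{ij}:\ i\ge j+2).\tag{2}$$
These entries vanish exactly when $AE_j\subseteq E_{j+1}$ for all $j<n$, that is, when $ZB\in\mathrm{Pet}$. So the isomorphism $wU_-\to wU_-B/B$ identifies the zero set of $I_w$ with $\mathrm{Pet}\cap wU_-B/B$.

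**Lemma 2.** *At any point $Z\in wU_-$ with $F=ZB\in\mathrm{Pet}$, the space of linear relations among the differentials $dA_{ij}$, $i\ge j+2$, is isomorphic to $K(F)$.*

*Proof.* Write a linear combination of the generators (2) as $\operatorname{tr}(CA)=\sum C_{ji}A_{ij}$. Here $C$ is a constant matrix with $C_{ji}=0$ unless $i\ge j+2$. Equivalently, $CE_i\subseteq E_{i-2}$ for all $i$.

The tangent vectors to $wU_-$ at $Z$ are the matrices $ZY$ with $Y$ strictly lower triangular. In that direction $A$ has derivative $AY-YA$, so $\operatorname{tr}(CA)$ has derivative
$$\operatorname{tr}\big(C(AY-YA)\big)=\operatorname{tr}\big((CA-AC)\,Y\big).$$
At our point, $A$ raises the flag $E$ by at most one step, while $C$ lowers it by two. So $CA-AC$ is strictly upper triangular. The derivative therefore vanishes for all $Y$ if and only if $CA=AC$. The required isomorphism is $C\mapsto ZCZ^{-1}$. ∎

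### 2.3 When $K(F)$ vanishes

**Lemma 3.** *$K(F)=0$ if and only if $D(F)$ is $\emptyset$, $\{1\}$ or $\{n-1\}$.*

*Proof.* Let $p\in K(F)$. Its kernel and image are $N$-stable, and they satisfy $F_2\subseteq\ker p$ and $\operatorname{im}p\subseteq F_{n-2}$. If $D(F)\subseteq\{1\}$, the first identity in (1) puts $F_3,\dots,F_n$ successively inside $\ker p$. If $D(F)\subseteq\{n-1\}$, the second puts $\operatorname{im}p$ successively inside $F_{n-3},\dots,F_0$. In both cases $p=0$.

Suppose $F$ has two breaks $a<b$. Then $N^{n-1}$ kills $F_b=E_b$, and its image is $E_1\subseteq F_a\subseteq F_{b-1}$. So $0\ne N^{n-1}\in K(F)$.

In the remaining case, $F$ has a break $d$ with $2\le d\le n-2$. Every $p$ in the two-dimensional space $\langle N^{n-2},N^{n-1}\rangle$ kills $F_d=E_d$ and has image inside $F_d$. So $pF_i\subseteq F_{i-2}$ holds for all $i\neq d+1$. For $i=d+1$, this inclusion says that the induced map of lines $F_{d+1}/F_d\to F_d/F_{d-1}$ is zero. That is one linear condition on $p$, so it has a nonzero solution. ∎

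### 2.4 Proof of the theorem

**(A)** Let $X=\operatorname{Spec}\mathbb C[\mathbf z]/I_w$. By Krull's bound, each irreducible component of $X$ has dimension at least $\binom n2-\binom{n-1}2=n-1$. By Lemma 1, the flags with a break form a set of dimension $n-2$. So each component contains a flag without breaks.

By Lemmas 2 and 3, the differentials of the generators (2) are independent at such a flag, so $X$ is smooth of dimension $n-1$ there. Hence $X$ is a complete intersection of dimension $n-1$, and it is reduced by unmixedness. By §2.2, it is therefore isomorphic to $\mathrm{Pet}\cap wU_-B/B$.

**(B)** Since $w_D^{-1}U_Dw_D\subseteq U_-$, the cell $J_D$ lies in $w_DU_-B/B$. So the charts in (A) cover $\mathrm{Pet}$, which thus has pure dimension $n-1$. By (A) and Lemma 2,
$$\dim T_F\mathrm{Pet}=n-1+\dim K(F)\qquad\text{for every }F\in\mathrm{Pet}.\tag{3}$$
By Lemmas 1 and 3, a point of $J_D$ is smooth if and only if $D$ is $\emptyset$, $\{1\}$ or $\{n-1\}$. These three sets give the three permutations in condition 2. Since $w_DB\in J_D$, this proves the description of the singular locus and the equivalence of conditions 1 and 2.

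Each of the three permutations becomes decreasing when a suitable letter is deleted. Neither $123$ nor $2143$ has this property, so the three permutations avoid both patterns. Any other $w_D$ either has at least three blocks, and so contains $123$, or has two blocks of size at least two, and so contains $2143$. Hence conditions 2 and 3 are equivalent. ∎

## 3. Normality and localization

For completeness we deduce [IY, Corollary 1.8 and Theorem 1.5].

**Corollary 4.** *$\mathrm{Pet}$ is a local complete intersection, hence Cohen–Macaulay and Gorenstein. It is normal if and only if $n\le3$.*

*Proof.* The first sentence follows from (A). By Serre's criterion, a Cohen–Macaulay variety is normal exactly when its singular locus has codimension at least two. By (B), this locus is empty for $n=2$ and is one point of a surface for $n=3$. For $n\ge4$ it contains $J_{\{2\}}$, which has codimension one. ∎

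The normality statement is originally due to Kostant [Ko].

Let $S$ be the torus of matrices $s=\operatorname{diag}(t,t^2,\dots,t^n)$. It preserves $\mathrm{Pet}$ because $s^{-1}Ns=tN$. As in [IY], a function $f$ has degree $d$ if $f(s\cdot F)=t^df(F)$, and a free generator of degree $d$ contributes $\chi^d$ to $K_S(wB)=\mathbb Z[\chi^{\pm1}]$.

**Corollary 5.** *For $w=w_D$,*
$$[\mathcal O_{\mathrm{Pet}}]\big|_{wB}=\prod_{j=1}^{n-2}\ \prod_{i=j+2}^n\big(1-\chi^{\,w(i)+1-w(j)}\big).$$

*Proof.* Put $s'=w^{-1}sw=\operatorname{diag}(t^{w(1)},\dots,t^{w(n)})$. On the chart $wU_-$, the element $s$ acts by $Z\mapsto sZs'^{-1}$. This sends $A$ to $t\,s'As'^{-1}$, so $A_{ij}$ has degree $w(i)+1-w(j)$. By (A), the Koszul complex on the generators (2) is an equivariant free resolution of $\mathcal O_{\mathrm{Pet}}$ on this chart. Its class is the stated product. ∎

## 4. The dimension of every tangent space

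This section is not needed for the theorem. By (3), it is enough to compute $K(F)$.

**Proposition 6.** *Let $F=uw_DB$, where $u\in U_D$ has blocks $u_j(N_j)$, and let $m=\max_j n_j$. Then $K(F)$ consists of the operators $f(N)$ with $f\in\langle x^m,\dots,x^{n-1}\rangle$ such that, for each $1\le j<k$, the coefficient of $x^{n_j+n_{j+1}-1}$ in the power series $fu_{j+1}/u_j$ is zero.*

*In particular, $\dim T_{w_DB}\mathrm{Pet}=2n-1-m-r$, where $r$ is the number of distinct integers greater than $m$ among the sums $n_j+n_{j+1}$.*

*Proof.* Since $N$ has a cyclic vector, the operators commuting with it are the $f(N)$ with $\deg f<n$. If $f(N)\in K(F)$, then $f(N)$ kills the line $F_{d_{j-1}+1}/E_{d_{j-1}}$. This line is spanned by a cyclic vector of $E_{d_j}/E_{d_{j-1}}$. So $x^{n_j}$ divides $f$ for every $j$, that is, $x^m$ divides $f$.

Now assume that $x^m$ divides $f$. Then $f(N)E_{d_j}\subseteq E_{d_{j-1}}$ for all $j$. So $f(N)F_i\subseteq F_{i-2}$ is automatic unless $i=d_j+1$ with $1\le j<k$.

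For such an $i$, put $a=n_j$ and $b=n_{j+1}$. Identify $E_{d_{j+1}}/E_{d_{j-1}}$ with $\mathbb C[x]/(x^{a+b})$ so that $e_{d_{j+1}}$ is $1$ and $N$ is multiplication by $x$. The images of $F_{i-2}$, $F_{i-1}$ and $F_i$ are
$$u_j\langle x^b,\dots,x^{a+b-2}\rangle,\qquad (x^b),\qquad (x^b)+\mathbb Cu_{j+1}.$$
We have $fx^b=0$ in this ring, and $x^b$ divides $f$. So $f(N)F_i\subseteq F_{i-2}$ holds exactly when $fu_{j+1}/u_j$ has no term in $x^{a+b-1}$.

For the last assertion, take every $u_j=1$ and apply (3). ∎

**Example.** Take $n=6$ and $w_D=214365$, and write $u_j=1+c_jx$ for $j=1,2,3$. The conditions on $f=f_2x^2+\dots+f_5x^5$ are
$$f_3+(c_2-c_1)f_2=0,\qquad f_3+(c_3-c_2)f_2=0.$$
So the tangent space has dimension $8$ where $c_1+c_3=2c_2$, and dimension $7$ on the rest of $J_D$.

The $h$-polynomial at $F$ is defined by writing the Hilbert series of the tangent cone as $h(\eta)/(1-\eta)^{n-1}$. Its linear coefficient is $\dim T_F\mathrm{Pet}-(n-1)$, which takes both values $3$ and $2$ on this cell. Insko and Yong asked whether the multiplicity, or the $h$-polynomial, is constant on each cell [IY, Question 6.1]. For the $h$-polynomial the answer is therefore no. We do not address the multiplicity.
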